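\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\Cl{\operatorname{Cl}}
\def\cone{\operatorname{cone}}
\def\eps{\varepsilon}

\begin{document}
\title{On smooth intrinsic quadrics of higher Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth intrinsic quadrics of Picard number three in all dimensions. We also determine the smooth full intrinsic quadrics of every Picard number: apart from the classical quadrics, they correspond bijectively to the smooth projective toric varieties of dimension at least two. Finally, on any smooth intrinsic quadric, we show that nef divisors are base point free and ample divisors are very ample.
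\end{abstract}

\maketitle

\section{Introduction}

The Cox ring of a projective toric variety is a polynomial ring. Allowing a single relation, given by a quadratic form in homogeneous generators, leads to the \emph{intrinsic quadrics} of Berchtold and Hausen~\cite{BeHa}. For a smooth intrinsic quadric $X$, the Cox ring can be written, with $n\ge5$ and $m\ge0$, as
\begin{equation}\label{eq:ring}
R=\KK[T_1,\ldots,T_n,S_1,\ldots,S_m]/\langle g\rangle,\qquad
g=\begin{cases}
T_1T_2+\ldots+T_{n-1}T_n,& n\text{ even},\\
T_1T_2+\ldots+T_{n-2}T_{n-1}+T_n^2,& n\text{ odd}.
\end{cases}
\end{equation}
The $\Cl(X)$-grading of $R$ and one ample class determine $X$. One calls $X$ \emph{full} if $m=0$.

The smooth projective toric varieties of Picard numbers two and three were classified by Kleinschmidt~\cite{Kl} and Batyrev~\cite{Ba}. Fahrner and Hausen~\cite[Thm.~1.1]{FaHa} proved the counterpart of Kleinschmidt's theorem for intrinsic quadrics. In Picard number three, they settled the full case~\cite[Thm.~1.4]{FaHa}, and Fahrner~\cite{Fa} treated dimensions three and four. The later classifications known to us concern singular intrinsic quadrics of small dimension~\cite{HaKi,Hi} or other Cox rings in Picard number two, as in~\cite{HaHiWr,QuWr}. Our main result is the counterpart of Batyrev's theorem, with no hypothesis on the dimension or on the rank of $g$.

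In the statement, each star denotes an integer, which may be chosen separately for each variable, subject to homogeneity of $g$. Once the degrees are chosen, $\theta$ is taken sufficiently large and then $\eps\in\QQ_{>0}$ sufficiently small.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth intrinsic quadric of Picard number three. Then $\Cl(X)\cong\ZZ^3$, and there is a presentation~\eqref{eq:ring} of the Cox ring such that the grading and an ample class $u\in\Cl_\QQ(X)$ are of one of the following twelve types.

\medskip\noindent
\emph{Type 1:} The variables form three blocks $C_1,C_2,C_3$, each with at least two elements, of degrees
$$(1,0,0),\qquad(*,1,0),\qquad(*,*,1).$$
Some block contains no $S_j$, and $u=(\theta,1,\eps)$. The variety $X$ is a hypersurface in a toric tower of projective bundles.

\medskip\noindent
\emph{Type 2:} The variables form five non-empty blocks $C_1,\ldots,C_5$ of degrees
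$$(1,0,0),\qquad(0,1,0),\qquad(*,1,1),\qquad(*,0,1),\qquad(1,-1,0),$$
where no star is positive and $(0,1,1)$ occurs. Some union $C_i\cup C_{i+1}$, with indices modulo five, contains no $S_j$, and $u=(2,1,2)$. The variety $X$ is a hypersurface in a smooth toric variety with five primitive collections.

\medskip\noindent
\emph{Type 3:} The variables other than $T_1,T_2$ form two blocks $C_1,C_2$, each with at least two elements. There is a non-empty set $J\subseteq\{S_1,\ldots,S_m\}$ which contains all the $S_j$ of at least one block, but no entire block. The degrees of $C_1$, $C_2$ and $T_2$ are
$$(1,0,-\delta),\qquad(*,1,-\delta),\qquad(0,0,1),$$
where $\delta=1$ on $J$ and $\delta=0$ elsewhere, and $u=(\theta,1,-\eps)$. The variety $X$ is the blowing-up of a smooth toric variety of Picard number two along $V(J,g-T_1T_2)$.

\medskip\noindent
\emph{Types 4 to 12:} We have $\deg(T_1)=(1,0,0)$, and the other data are as in the table. Each entry in the fourth column stands for a block of variables $S_j$, which is non-empty unless it is put in brackets. In Types~9 to~12, $n$ is even and the two degrees in the third column belong to odd and to even $i$, respectively.

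\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|l|c}
Type&$\deg(T_2)$&$\deg(T_i)$, $i\ge3$&$\deg(S_j)$&$u$\\\hline
4&$(-1,0,2)$&$(0,0,1)$&$(1,0,-1),\ (*,1,0),\ (*,1,*_{\le0})$&$(\theta,1,\eps)$\\\hline
5&$(-1,0,2)$&$(0,0,1)$&$(1,0,-1),\ (*,1,0),\ (*,1,1)$&$(\theta,1,\eps)$\\\hline
6&$(-1,0,2)$&$(0,0,1)$&$(1,1,-1),\ (1,1,-2),$&$(1,3,\eps)$\\
&&&$(0,1,0),\ (-1,0,1)$&\\\hline
7&$(-1,*,2)$&$(0,*,1)$&$(1,0,-1),\ (0,1,0),\ (-1,1,1)$&$(1,\theta,\eps)$\\\hline
8&$(-1,0,2)$&$(0,-1,1),\ (0,1,1),$&$(1,0,-1),\ (0,1,0),\ [(1,-1,-1)]$&$(2,1,\eps)$\\
&&$(0,0,1)$ for $i\ge5$&&\\\hline
9&$(-1,1,2)$&$(0,0,1);\ (0,1,1)$&$(1,0,-1),\ (*,1,0),\ [(*,1,1)]$&$(\theta,1,\eps)$\\\hline
10&$(-1,1,2)$&$(0,0,1);\ (0,1,1)$&$(1,0,-1),\ (0,1,0),\ (1,-1,-1)$&$(2,1,\eps)$\\\hline
11&$(-1,1,1)$&$(0,1,0);\ (0,0,1)$&$(0,1,-1),\ (1,-2,1),\ [(1,-1,0)]$&$(2,1,\eps)$\\\hline
12&$(-1,1,1)$&$(0,1,0);\ (0,0,1)$&$(1,1,-2),\ (0,-1,1),\ [(1,0,-1)]$&$(2,1,\eps)$
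\end{tabular}
\end{center}

\medskip\noindent
Conversely, all data of Types~1 to~12 define smooth intrinsic quadrics of Picard number three and dimension $n+m-4$.
\end{theorem}

The possible relations in the first two types can be read off from the degrees. In Type~1, all terms of $g$ lie in one of $C_iC_i$, $C_1C_2$ and $(C_1\cup C_2)C_3$. In Type~2, they lie in one of $C_iC_{i+1}$, $C_1C_3\cup C_2C_4$ and $C_1C_4\cup C_3C_5$. These two types come from Batyrev's list. The others arise because the ambient toric variety may be singular away from $X$. We do not claim that different data yield non-isomorphic varieties.

For full intrinsic quadrics, we remove the bound on the Picard number altogether. Given a smooth projective toric variety $Y$ with invariant prime divisors $E_1,\ldots,E_k$, their canonical sections define a vector bundle $\mathcal E_Y$ by
$$0\longrightarrow\OO_Y\longrightarrow\OO_Y(E_1)\oplus\ldots\oplus\OO_Y(E_k)\longrightarrow\mathcal E_Y\longrightarrow0.$$

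\begin{theorem}\label{thm:full}
For every $\rho\ge2$, the assignment $Y\mapsto\PP(\mathcal E_Y)=\operatorname{Proj}\operatorname{Sym}\mathcal E_Y$ is a bijection between the isomorphism classes of
\begin{enumerate}
\item smooth projective toric varieties of dimension at least two and Picard number $\rho-1$,
\item smooth full intrinsic quadrics of Picard number $\rho$.
\end{enumerate}
\end{theorem}

The cases $\rho=2,3$ recover the lists of~\cite{BeHa,FaHa}, and for $\rho=1$ there are only the classical quadrics~\cite[Prop.~3.1]{FaHa}. Cox rings of such projectivized toric bundles have been studied, for instance, in~\cite{GeMa1}; the new point is that no other smooth full intrinsic quadrics exist. For $m>0$ and $\rho\ge4$ we have no classification. Our last result, however, holds without restriction.

\begin{theorem}\label{thm:pos}
On a smooth intrinsic quadric, every nef divisor is base point free and every ample divisor is very ample. In particular, Fujita's freeness and very ampleness conjectures hold for all smooth intrinsic quadrics.
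\end{theorem}

The statement on nef divisors was obtained in~\cite{FaHa} for $\rho\le2$ and for full quadrics with $\rho=3$. George and Manon~\cite{GeMa2} proved both properties for several classes of projectivized toric vector bundles. A proof of the freeness conjecture for all smooth projective varieties has been announced in~\cite{OAI}; we do not use it.

Both classifications start from a facet of the semiample cone whose inner normal is positive on $\deg(g)$. Proposition~\ref{prop:facet} shows that there are only three kinds of such facets, in any Picard number. This step is modelled on Reid's description of toric extremal rays~\cite{Re}.

\tableofcontents

\section{Basics on intrinsic quadrics}

The ground field $\KK$ is algebraically closed of characteristic zero. We recall the combinatorial description of intrinsic quadrics from~\cite[Sec.~2]{FaHa}, which specializes~\cite[Chap.~3]{ADHL}, and bring the smoothness criterion into a convenient form.

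\begin{proposition}
A smooth intrinsic quadric $X$ has torsion free divisor class group, and its Cox ring has a homogeneous presentation~\eqref{eq:ring} with $n\ge5$.
\end{proposition}

\begin{proof}
An open subset of an irreducible affine quadric dominates $X$. So $X$ is unirational, hence simply connected by~\cite{Se}, and $\Cl(X)=\operatorname{Pic}(X)$ is torsion free. By~\cite[Prop.~2.1]{FaHa}, the relation can be written as a sum of products $T_iT_{i+1}$ and of squares of variables of pairwise different degrees. In the absence of torsion, there is at most one square. Moreover, the Cox ring is factorial~\cite[Prop.~1.4.1.5]{ADHL}, which forces $n\ge5$.
\end{proof}

Let $R$ be graded by $K=\ZZ^\rho$, with homogeneous variables and $\mu:=\deg(g)$. Assume the grading to be \emph{pointed}, that is, the degrees of the variables satisfy no non-trivial relation with non-negative coefficients. \emph{In linear expressions, cones and determinants, a variable stands for its degree.} The monomials of $g$ are called \emph{terms}, and the two variables of a non-square term are \emph{partners}. A set of variables \emph{contains a term} if it contains all variables of that term.

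Let $u\in K_\QQ$ be \emph{general}, meaning that it lies in the cone over all variables, but not in the cone over fewer than $\rho$ of them. A \emph{vertex} is a set $I$ of $\rho$ variables with $u\in\cone(I)$. Its \emph{index} is $|\det(I)|$. The vertex is \emph{regular} if the index is one, and \emph{singular} otherwise. Let $\widehat Z\subseteq\KK^{n+m}$ consist of the points whose support, that is, the set of non-vanishing coordinates, contains a vertex. With $H=\operatorname{Spec}\KK[K]$, put
$$\widehat X:=\widehat Z\cap V(g),\qquad X:=\widehat X/H\ \subseteq\ Z:=\widehat Z/H.$$
The supports of the points of $\widehat X$ are called \emph{relevant}. They are the sets which contain a vertex and do not contain precisely one term.

We use the following facts; see~\cite[Constr.~2.4, Props.~2.5, 2.8 and 2.10]{FaHa}. Suppose that any $n+m-1$ variables generate $K$ and span a cone with $u$ in its interior. Then $X$ is a normal projective variety with Cox ring $R$ and ample class $u$. Every smooth intrinsic quadric arises in this way from each of its general ample classes. The variety $X$ is smooth if and only if each relevant set generates $K$ and contains some $T_i$. In that case, its nef and semiample cones both equal
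\begin{equation}\label{eq:nef}
\tau_X=\bigcap_{I\text{ relevant}}\cone(I).
\end{equation}

\begin{proposition}\label{prop:crit}
A pointed grading and a general $u$ define a smooth intrinsic quadric with Cox ring $R$ and ample class $u$ if and only if the following conditions hold.
\begin{enumerate}
\item[(V1)] No variable belongs to all vertices.
\item[(V2)] Every vertex contains some $T_i$.
\item[(V3)] Every vertex containing no term is regular.
\item[(V4)] Every vertex containing a term generates $K$ together with the variables of any other term.
\end{enumerate}
In this case, a singular vertex contains precisely one term and no further $T_i$.
\end{proposition}

\begin{proof}
Condition (V1) says that $u$ is interior to the cone over any $n+m-1$ variables. By linear independence, a vertex contains at most one term. The sets occurring in (V3) and (V4) are relevant, and every relevant set contains one of them. Thus (V2) to (V4) restate the smoothness criterion. Given (V1), any $n+m-1$ variables form a relevant set, so they generate $K$. Finally, if a vertex contains a term and a further $T_i$, then the subgroup it generates contains the partner $\mu-T_i$, and (V4) shows that the vertex is regular.
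\end{proof}

If two smooth intrinsic quadrics $X,X'$ have the same graded Cox ring and $\widehat X\subseteq\widehat X'$, then $X$ is a complete open subset of $X'$, and hence $X=X'$. We will use this to recognize the varieties of Type~1 and those of the next construction.

\begin{construction}\label{constr:blow}
Let $Y$ be a smooth projective toric variety with Cox coordinates $T_3,\ldots,T_n$, $S_1,\ldots,S_m$ and quotient presentation $\widehat Y\to Y$, such that $g':=g-T_1T_2$ is homogeneous. Let $J$ be a non-empty set of variables $S_j$ such that, in $Y$,
$$V(J)\ne\emptyset,\qquad V(J,T_3,\ldots,T_n)=\emptyset.$$
Then $V(J,g')\subseteq Y$ is a smooth complete intersection. Its blowing-up $X$ is a smooth intrinsic quadric with Cox ring $R$, as we now check.

Grade $R$ by $\Cl(Y)\oplus\ZZ$, where $T_2$ has degree $(0,1)$ and the last component is $-1$ on $\{T_1\}\cup J$ and zero on the remaining variables. Let $\pi$ multiply the coordinates in $J$ by $T_2$ and forget $T_1,T_2$. Put
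$$\widehat X:=\{z\in V(g);\ \pi(z)\in\widehat Y\text{ and some variable of }\{T_1\}\cup J\text{ is non-zero at }z\}.$$
The equation $-g'=T_2T_1$ shows that the quotient of $\widehat X$ by the last factor $\KK^*$ of $H$ is the blowing-up of $\widehat Y$ along $V(J,g')$. So $H$ acts freely on $\widehat X$ with quotient $X$. Each coordinate hyperplane cuts $V(g)$ in an irreducible divisor meeting $\widehat X$. Hence $V(g)\setminus\widehat X$ has codimension at least two. As $R$ is factorial with only constant units, it is the Cox ring of $X$; see~\cite[Sec.~1.6.4]{ADHL}. The exceptional divisor is $V(T_2)$. For $\rho(Y)=2$, the set $\widehat Y$ is given by the non-vanishing of two blocks $C_1,C_2$ of degrees $(1,0)$ and $(*,1)$, and we obtain exactly Type~3.
\end{construction}

\section{Facets of the semiample cone}

Let $X$ be a smooth intrinsic quadric of Picard number $\rho\ge2$. As $\mu$ is effective and non-zero, $-\mu$ is not nef. Hence $\tau_X$ has a facet whose primitive inner normal $\lambda\colon K\to\ZZ$ satisfies $\lambda(\mu)>0$. We call such a facet \emph{positive} and write $K_0:=\ker(\lambda)$.

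Take $u_0$ in the relative interior of the facet, outside all proper subspaces other than $(K_0)_\QQ$ that are spanned by variables. We work with a general ample class $u$ close to $u_0$. A \emph{base} is a set $I_0$ of $\rho-1$ variables in $K_0$ with $u_0\in\cone(I_0)$. Bases exist, since our facet lies in a facet of one of the cones in~\eqref{eq:nef}. If $I_0$ is a base and $x$ a variable with $\lambda(x)>0$, then $I_0\cup\{x\}$ is a vertex. If $\lambda$ is non-negative on all variables, then every vertex is of this form.

\begin{proposition}\label{prop:facet}
After renumbering, a positive facet is of one of the following kinds.
\begin{enumerate}
\item[(I)] $\lambda(T_i)=1$ for all $i$, and $\lambda(S_j)\le0$ for all $j$.
\item[(II)] $\lambda(T_1)=0$, $\lambda(T_2)=2$ and $\lambda(T_i)=1$ for $i\ge3$. Every base contains $T_1$, and $\lambda(S_j)<0$ for some $j$.
\item[(III)] $n$ is even, $\lambda(T_i)=0$ for odd $i$ and $\lambda(T_i)=1$ for even $i$.
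\end{enumerate}
In all cases, $\lambda(S_j)\le1$ holds for all $j$, and every base is a $\ZZ$-basis of $K_0$.
\end{proposition}

\begin{proof}
Put $d:=\lambda(\mu)$ and let $I_0$ be any base. If $\lambda(x)\ge2$, then $I_0\cup\{x\}$ is singular and thus contains a term. This term involves $x$, since $d>0$. So $x$ is the squared variable or has its partner in $I_0$. Consequently $\lambda(S_j)\le1$, and on the variables of a non-square term, $\lambda$ has the values $(0,1)$, $(1,1)$, or $(0,d)$ with $d\ge2$.

The last possibility occurs at most once. Otherwise, adding two variables of value $d$ to $I_0$ gives a relevant set which $\lambda$ maps into $d\ZZ$. As there are at least two non-square terms, we get $d\le2$ and the three lists of values $\lambda(T_i)$. In (I), bases consist of variables $S_j$, so (V2) gives $\lambda(S_j)\le0$. In (II), we have seen $T_1\in I_0$, and (V1) forces a negative value of $\lambda$.

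If a non-squared $T_i$ with $\lambda(T_i)=1$ has its partner outside $I_0$, then $I_0\cup\{T_i\}$ is regular by (V3). Otherwise, we are in (III) with $T_1,T_3\in I_0$, and $I_0\cup\{T_2\}$ is regular by the last assertion of Proposition~\ref{prop:crit}. Either way, $I_0$ generates $K_0$.
\end{proof}

\section{Picard number three: classification}

Let $\rho=3$ and fix a positive facet. Orient $K_0\cong\ZZ^2$ and write $[c,c']$ for the determinant. An effective class $c\in K_0$ is \emph{low} if $[c,u_0]>0$ and \emph{high} if $[u_0,c]>0$. By pointedness, $[c,c']>0$ whenever $c$ is low and $c'$ is high.

Let $A$ and $B$ be the sets of low and of high variables in $K_0$; both are non-empty. Let $P$ and $N$ be the sets of variables on which $\lambda$ is positive and negative, respectively, and let $P'$ be the set of the $S_j$ in $P$. Note that $N$ consists of variables $S_j$. For $p\in P$ and $t\in N$, put
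$$e_t:=-\lambda(t),\qquad p_t:=e_t\,p+\lambda(p)\,t\ \in\ K_0.$$

\begin{lemma}\label{lem:vert}
With $a\in A$, $b\in B$, $p,q\in P$ and $s,t\in N$, the vertices are the following.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
vertex&condition&index\\\hline
$\{a,b,p\}$&none&$\lambda(p)[a,b]$\\
$\{a,p,t\}$&$p_t$ high&$[a,p_t]$\\
$\{b,p,t\}$&$p_t$ low&$[p_t,b]$\\
$\{p,q,t\}$&$p_t$ low, $q_t$ high&$[p_t,q_t]/e_t$\\
$\{p,s,t\}$&$p_s$ low, $p_t$ high&$[p_s,p_t]/\lambda(p)$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The cone over a triple meets $(K_0)_\QQ$ in the cone generated by its members in $K_0$ and by the $p_t$ formed from its members. As $u$ is close to $u_0$, the triple is a vertex if and only if it meets $P$ and these generators comprise a low and a high vector. The indices follow from multilinearity of the determinant.
\end{proof}

Proposition~\ref{prop:facet} gives $[a,b]=1$. We will constantly use that each of the other indices equals one unless the triple contains a term. Conditions (V1) and (V2) have the following consequences.
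\begin{enumerate}
\item[(W1)] If $A$ has only one element, then some $p_t$ is low.
\item[(W2)] Let $P'$ and $N$ be non-empty. Then the $p_t$ with $p\in P'$ and $t\in N$ are all low or all high. In the first case $B$ contains no $S_j$, and in the second case $A$ contains no $S_j$.
\end{enumerate}
By Lemma~\ref{lem:vert}, $X$ is determined by the degrees and the division into low and high vectors. Whenever we arrive at one of Types~4 to~12, this division is the one defined by the class $u$ of Theorem~\ref{thm:main}. It is displayed in the table of Section~\ref{sec:ex}.

\begin{remark}\label{rem:five}
Suppose that $P=P_0\sqcup P_1$ and $N=N_H\sqcup N_M\sqcup N_L$, where $p_t$ is high for $t\in N_H$, is low for $t\in N_L$, and for $t\in N_M$ is low precisely if $p\in P_0$. Put
$$(D_1,\ldots,D_5):=(A\cup N_L,\ P_0,\ P_1,\ B\cup N_H,\ N_M).$$
Then the vertices are the triples with one member in each of $D_i,D_j,D_k$, where $ijk$ is one of
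\begin{equation}\label{eq:five}
124,\quad134,\quad135,\quad235,\quad245.
\end{equation}
In particular, each vertex meets each $D_i\cup D_{i+1}$, with indices modulo five.
\end{remark}

\begin{lemma}\label{lem:blow}
Let the variables be divided into sets $D_1,\ldots,D_5$, with $D_4\neq\emptyset$, such that each vertex meets each $D_i\cup D_{i+1}$. Then $X$ is of Type~3, provided that the following hold.
\begin{enumerate}
\item $T_1\in D_1$, $D_3=\{T_2\}$ and $T_3,\ldots,T_n\in D_2\cup D_4$. Every term other than $T_1T_2$ involves a variable of $D_2$, and one of $D_2,D_4$ contains no $S_j$.
\item Some linear form $\kappa$ takes the values $1,0,-1,0,1$ on $D_1,\ldots,D_5$.
\item In a suitable basis of $K/\ZZ T_2$, one of the sets $C:=(D_1\setminus\{T_1\})\cup D_2$ and $C':=D_4\cup D_5$ has degree $(1,0)$, and the other has degrees $(*,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $J:=(D_1\cup D_5)\setminus\{T_1\}$. We have $|C|\ge2$ by (1), and (V1) gives $|C'|\ge2$ and $J\ne\emptyset$. With $-\kappa$ as third coordinate, we obtain data of Type~3. Let $X'$ be the resulting variety of Construction~\ref{constr:blow}, and take $z\in\widehat X$. Then $D_5\cup D_1=\{T_1\}\cup J$ does not vanish at $z$. If $D_4$ vanishes at $z$, then $T_2$ and some variable of $D_5$ do not. If $D_2$ vanishes, then $T_2$ does not, $g(z)=0$ forces $T_1$ to vanish, and so some variable of $D_1\setminus\{T_1\}$ is non-zero. Thus neither $C$ nor $C'$ vanishes at $\pi(z)$. This shows $\widehat X\subseteq\widehat X'$, whence $X=X'$.
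\end{proof}

\begin{proposition}\label{prop:II}
If $\tau_X$ has a facet of kind \textup{(II)}, then $X$ is of one of the Types~3 to~10.
\end{proposition}

\begin{proof}
As every base contains $T_1$, we can orient $K_0$ such that $A=\{T_1\}$. The set $B$ consists of variables $S_j$, so by (W2) all $p_t$ with $p\in P'$ are high. Take \emph{any} $b\in B$ and use the basis $T_1=(1,0)$, $b=(0,1)$. Unless $p$ is the squared variable, a low $p_t$ has first coordinate one, and a high $p_t$ with $p\ne T_2$ has second coordinate one.

\medskip\noindent
\emph{Step 1: a single $t\in N$.} Write $e:=e_t$ and $c_i:=(T_i)_t$ for $i\ge2$. For each non-square term $T_iT_{i+1}$ with $i\ge3$, we have
$$c_i+c_{i+1}=\sigma,\qquad\text{where }\sigma:=2t+e\mu=c_2+(e,0).$$
For odd $n$, also $2c_n=\sigma$ holds. We distinguish three possibilities for such a term.

If $c_i$ and $c_{i+1}$ are high, then $\sigma=(*,2)$ and $c_2$ are high.

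If $c_i=(1,\eta)$ and $c_{i+1}=(1,\eta')$ are low, then $\sigma$ is low and $c_2=(2-e,\eta+\eta')$. For low $c_2$ we get $e=1$. For high $c_2$ we have $[c_i,c_2]=[c_{i+1},c_2]=e$. Adding and subtracting these equations gives $\sigma=(2,2)$ and $(e-2)(\eta-\eta')=0$.

If, say, $c_i=(1,\eta)$ is low and $c_{i+1}=(\xi,1)$ is high, then $c_2=(1+\xi-e,1+\eta)$. For low $c_2$ we get $\xi=e$, and $[c_2,c_{i+1}]=e$ reads $e(2+\eta)=1$. Hence $e=1$, $c_i=(1,-1)$ and $c_{i+1}=(1,1)$. Every other low $c_j$ with non-squared $T_j$ then satisfies $[c_j,c_{i+1}]=1$ and so equals $(1,0)$. For high $c_2$ we have
$$e=[c_i,c_2]=[c_i,c_{i+1}]+e\eta,\qquad[c_i,c_{i+1}]>0,\qquad[T_1,c_2]=1+\eta>0.$$
This gives $\eta=0$, $e=1$ and $\sigma=(1+\xi,1)$.

Since $\sigma$ and $c_2$ do not depend on the term, $t$ falls, up to renumbering, into one of five classes.
\begin{enumerate}
\item[(H)] All $c_i$ are high, and $c_i=(*,1)$ for $i\ge3$.
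\item[(L)] All $c_i$ are low and of the form $(1,*)$, and $e=1$.
\item[(M)] Only $c_2$ is high, $c_i=(1,*)$ for $i\ge3$, and $\sigma=(2,2)$. Moreover, $e=2$ or $c_3=\ldots=c_n$.
\item[(E)] Only $c_4=(1,1)$ is high, $c_3=(1,-1)$, all other $c_i$ equal $(1,0)$, and $e=1$.
\item[(F)] $n$ is even, $c_i=(1,0)$ for odd $i$, $c_i=(\xi,1)$ is high for even $i$, and $e=1$.
\end{enumerate}
The class depends only on which $c_i$ are high. Its description is thus valid for every choice of $b$.

\medskip\noindent
\emph{Step 2: some $t$ is of class \textup{(E)} or \textup{(F)}.} Extend our basis such that $t=(1,0,-1)$. In (E), the $T_i$ have the degrees of Type~8. In (F), the $T_i$ with $i\ge3$ have degree $(0,0,1)$ for odd $i$ and $(\xi-1,1,1)$ for even $i$. So $T_3,\ldots,T_n$ have three distinct degrees in (E) and two in (F), and the two classes exclude each other. In each of them $\sigma=2t+\mu$ is determined by the $T_i$, so all variables in the class of $t$ have the same degree. Class (H) does not occur, as $T_3$ and $T_4$ have different second coordinates. Every $p\in P'$ has degree $(*,1,1)$. If all of $N$ is of class (F), then the coordinate change $(x,y,z)\mapsto(x-(\xi-1)y,y,z)$ leads to Type~9.

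Otherwise, we are in (E), or we are in (F) and one of (L), (M) occurs, which forces $\xi=1$. In both cases $T_4=(0,1,1)$, and $T_4-T_3$ is a positive multiple of $b$. As $b$ was arbitrary, all of $B$ has degree $(0,1,0)$. The vector $(T_4)_t=(1,1)$ is high, which excludes (M). If $s=(1,\eta,-1)$ is of class (L), then $[(T_4)_s,(T_4)_t]=1$ gives $\eta=-1$. Moreover, $P'$ is then empty, as $p_s$ would have second coordinate zero. So we obtain Type~8 or Type~10, unless all of $N$ is of class (E) and $P'\ne\emptyset$.

In this last case, $[c_3,p_t]=1$ gives $p=(-1,1,1)$ for $p\in P'$. Remark~\ref{rem:five} applies with the sets
$$\{T_1\},\quad\{T_2,T_3,T_5,\ldots,T_n\},\quad\{T_4\}\cup P',\quad B,\quad N.$$
Consider the automorphism of $K$ fixing $(0,0,1)$ and exchanging $b$ with $t$. It exchanges $T_1$ with $T_4$ and $T_2$ with $T_3$, and sends $p$ to $(1,-1,-1)$. Thus it turns our five sets into those of Type~8, up to the permutation $(13)(45)$. This permutation preserves~\eqref{eq:five}, so $X$ is of Type~8.

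\medskip\noindent
\emph{Step 3: only the classes \textup{(H)}, \textup{(M)}, \textup{(L)} occur.} Write $N=N_H\sqcup N_M\sqcup N_L$ accordingly, and $B^*:=B\cup N_H$. By (W1), $N_M\cup N_L$ is non-empty. Thus, taking $T_3$ as third basis vector, we have
$$T_2=(-1,h,2),\qquad T_i=(0,a_i,1)\text{ for }i\ge3,\qquad a_3=0.$$
Suppose that some $a_i$ is non-zero. Then $N_H=\emptyset$, every $t\in N_M$ has $e_t=2$, and $T_i-T_3$ is a multiple of every $b\in B$. So the degrees are
\begin{equation}\label{eq:alpha}
B^*\colon(0,1,0),\qquad N_M\colon(1,1-h,-2),\qquad N_L\colon(1,*,-1).
\end{equation}
Suppose that all $a_i$ vanish. Then $h=0$, and the members of $B^*$, $N_M$ and $N_L$ are of the form
$$v=(\xi,1,-e),\ e\ge0,\qquad s=(1,1,-e'),\ e'\ge1,\qquad l=(1,\eta,-1).$$
The vertices $\{T_3,s,v\}$, $\{T_3,l,v\}$, $\{T_2,l,v\}$ and $\{T_2,l,s\}$ give, whenever the variables involved exist,
$$\xi=0,\qquad\xi\eta=0,\qquad\eta(2\xi-e)=0,\qquad\eta(2-e')=0.$$
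If some $\eta$ is non-zero, then~\eqref{eq:alpha} holds again. Otherwise, the degrees are
\begin{equation}\label{eq:beta}
B^*\colon(\xi,1,-e),\qquad N_M\colon(1,1,-e'),\qquad N_L\colon(1,0,-1),
\end{equation}
where all $\xi$ vanish if $N_M\ne\emptyset$.

\smallskip\noindent
\emph{Case 3.1: $P'=\emptyset$.} If~\eqref{eq:beta} holds with $N_M=\emptyset$, then every vertex meets $B^*$. So $|B^*|\ge2$, and we have Type~4. Otherwise, Lemma~\ref{lem:blow} applies to the sets of Remark~\ref{rem:five} with $P_1=\{T_2\}$ and the first coordinate as $\kappa$. Indeed, the projection $(x,y,z)\mapsto(y+hx,z+2x)$ along $T_2$ sends $C,C'$ to $(*,1),(1,0)$ in~\eqref{eq:alpha}, and to $(0,1),(1,*)$ in~\eqref{eq:beta}.

\smallskip\noindent
\emph{Case 3.2: $P'\ne\emptyset$ and some $a_i\neq0$.} For $p\in P'$ and $t\in N$, the vector $p_t=(*,1)$ satisfies $[c_i,p_t]=e_t$ for two different vectors $c_i=(1,*)$. Hence $p_t=(0,1)$ and $e_t=1$. So $N=N_L$, and $p+t=(0,1,0)$ holds for all $p,t$. A coordinate change $(x,y,z)\mapsto(x,y+\eta z,z)$ leads to Type~7.

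\smallskip\noindent
\emph{Case 3.3: $P'\ne\emptyset$ and all $a_i=0$.} Let $p=(\alpha,\beta,1)\in P'$. The vertices $\{T_1,p,t\}$ and, for $t\notin N_H$, $\{T_3,p,t\}$ show
$$\begin{array}{ll}
\beta=0&\text{if }N_H\ne\emptyset,\\
p=(-1,0,1)&\text{if }N_M\ne\emptyset,\\
\beta=1-\eta\text{ and }\eta(1+\alpha)=0&\text{for every }(1,\eta,-1)\in N_L.
\end{array}$$
If $N_M$ and $N_L$ are both non-empty, then all $\eta$ equal one, and~\eqref{eq:alpha} gives Type~6. If $N_M=\emptyset$, then $\eta$ is constant on $N_L$. For $\eta=0$, we get $\beta=1$ and $N_H=\emptyset$, which is Type~5. For $\eta\ne0$, we have~\eqref{eq:alpha} and $p+t=(0,1,0)$, which leads to Type~7 as before. Finally, let $N_L=\emptyset$. By Remark~\ref{rem:five}, the sets
$$\{T_2\}\cup P',\quad\{T_3,\ldots,T_n\},\quad\{T_1\},\quad N_M,\quad B^*$$
satisfy the hypotheses of Lemma~\ref{lem:blow} with $T_1,T_2$ exchanged, with $\kappa=y-x$, and with the coordinates $(z,y)$ on $K/\ZZ T_1$. So $X$ is of Type~3.
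\end{proof}

The next lemma allows us to pass to a neighbouring facet.

\begin{lemma}\label{lem:adj}
Let $p\in P$ with $\lambda(p)=1$, and let $\{a,p,s\}$, with $a\in A$ and $s\in N$, be a vertex containing no term. Put $c:=p_s$. Assume that $[c,c']>0$ for all $c'\in B$ and all high $c'=q_t$, except when $q=p$ and $c'=c$. Then the linear form $\lambda'$ with $\lambda'(p)=0$ and $\lambda'=[\,\cdot\,,c]$ on $K_0$ is the primitive inner normal of a facet of $\tau_X$.
\end{lemma}

\begin{proof}
We have $\lambda'(a)=1$ and $\lambda'(p)=\lambda'(s)=0$. Hence $\lambda'$ is primitive and, by~\eqref{eq:nef}, non-negative on $\tau_X$. The cone over any vertex meets $(K_0)_\QQ$ in the cone over a low and a high vector. If $c$ is in the relative interior of this section, then near $c$ the cone contains $\{\lambda\ge0\}$. Otherwise, $c=p_t$ is in the relative interior of its facet $\cone(p,t)$, and near $c$ the cone equals $\{\lambda'\ge0\}$. Thus $\tau_X$ coincides with $\{\lambda\ge0,\ \lambda'\ge0\}$ near $c$.
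\end{proof}

\begin{proposition}\label{prop:I}
If the chosen facet is of kind \textup{(I)} and some vertex is singular, then $\tau_X$ has a facet of kind \textup{(II)}.
\end{proposition}

\begin{proof}
Here $P=\{T_1,\ldots,T_n\}$. We first show that some singular vertex contains a non-square term. If not, then $n$ is odd and there is a singular vertex $\{T_n,S_i,S_j\}$. No vertex contains $T_1$ and $T_2$, as it would be singular because of $T_1+T_2=2T_n$. So for each $t$, the vectors $(T_1)_t$, $(T_2)_t$ and their mean $(T_n)_t$ are all low or all high. Thus $\{T_1,S_i,S_j\}$ and $\{T_2,S_i,S_j\}$ are regular vertices. Their determinants have the same sign, so $\{T_n,S_i,S_j\}$ is regular as well, a contradiction.

Let $\{T_1,T_2,s\}$ be singular and $e:=e_s$. In a basis $a\in A$, $b\in B$, we may assume that $(T_1)_s=(1,\eta)$ is low and $(T_2)_s=(\xi,1)$ is high. The vectors $(T_3)_s,(T_4)_s$ have the same sum as these two. If one of them were low and the other high, they would equal $(1,\eta)$ and $(\xi,1)$, and we would obtain a singular vertex containing no term. Reversing the orientation and exchanging $T_1,T_2$ if necessary, we may thus assume that both are low. Then $\xi=1$, and $[(T_i)_s,(T_2)_s]=e$ gives $(T_i)_s=(1,1-e)$ for $i=3,4$. As the common sum is low, the same holds for all $i\ge3$. Therefore
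$$T_2=T_3+b,\qquad T_1=T_3-b,\qquad T_3=\ldots=T_n$$
in $K$. In particular, all of $B$ has degree $(0,1)$.

For $t\in N$, the vectors $(T_1)_t,(T_3)_t,(T_2)_t$ form a progression with difference $e_tb$, and the high ones have second coordinate one. So only $(T_2)_t$ can be high. It then equals $(1,1)$, since $(T_3)_t$ is low. Now Lemma~\ref{lem:adj} applies to $p=T_2$ and yields a facet with $\lambda'(T_2)=0$ and $\lambda'(T_1)=-2[b,(1,1)]=2$.
\end{proof}

\begin{proposition}\label{prop:III}
Assume that $\tau_X$ has no facet of kind \textup{(II)}. If the chosen facet is of kind \textup{(III)} and some vertex is singular, then $X$ is of Type~1, 3, 11 or~12.
\end{proposition}

\begin{proof}
We have $n\ge6$. Up to numbering and orientation, any singular vertex is of the form $\{T_1,T_2,s\}$ with $T_1\in A$ and $s\in N$.

\medskip\noindent
\emph{Step 1: $A$ contains no other $T_i$.} Suppose that $T_3\in A$, and put $e:=e_s$. In the basis $T_1,b$, with any $b\in B$, write $T_3=(1,\eta)$ and $(T_2)_s=(\xi,r)$, where $r\ge2$. Then $[T_3,(T_2)_s]=1$ means $\xi\eta=r-1$, so $\eta\neq0$. Moreover,
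$$(T_4)_s=(T_2)_s+e(T_1-T_3)=(\xi,r-e\eta).$$
If this vector were high, its second coordinate would be one, and $[T_3,(T_4)_s]=2-r\le0$, which is absurd. So it is low, and $\xi=1$. Then $[(T_4)_s,(T_2)_s]=e$ gives $\eta=1$ and $r=2$. In particular, all of $B$ has degree $T_3-T_1=(0,1)$.

If $T_i\in B$ for some odd $i$, then $c:=(T_{i+1})_s=(1+e,2-e)$. As $[T_3,c]<0$, this vector is low; but $[c,(T_2)_s]=3e\ne e$. Hence all $T_i$ with odd $i\ge3$ lie in $A$, and by the above they have degree $(1,1)$.

A high $p_t$ with $p\ne T_2$ has determinant one with $T_1$ and with at least one of $T_3,T_5$. So it equals $(0,1)$. If $(T_2)_t$ is high, then $[T_3,(T_2)_t]=1$. The vector $(T_4)_t=(T_2)_t-(0,e_t)$ then satisfies $[T_3,(T_4)_t]\le0$, so it is low and has first coordinate one. This gives $(T_2)_t=(1,2)$. Lemma~\ref{lem:adj} for $a=T_3$ and $p=T_2$ now yields a facet with $\lambda'(T_2)=0$ and $\lambda'(T_1)=2$, contrary to our assumption.

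\medskip\noindent
\emph{Step 2: the degrees in $N$ and $A$.} We now have $T_3,T_5,\ldots,T_{n-1}\in B$. As Step~1 applies to any singular vertex, all of them contain $T_1T_2$. Choose coordinates with
$$T_1=(1,0,0),\qquad T_2=(-1,1,1),\qquad T_3=(0,1,0),\qquad T_4=(0,0,1).$$
Every low $p_t$ has first coordinate one, and every high $p_t$ with $p\ne T_2$ has second coordinate one.

Let $t\in N$ and $e:=e_t$. Then $(T_2)_t=(T_4)_t+e(T_3-T_1)$. If $(T_4)_t$ is high, then so is $(T_2)_t$. If $(T_4)_t$ is low, then $(T_2)_t$ has first coordinate $1-e$ and is again high, and $[(T_4)_t,(T_2)_t]=e$ gives $(T_4)_t=T_1$. Accordingly, $N=N_H\sqcup N_M$ with degrees
$$N_H\colon(\zeta,1,-e),\qquad N_M\colon(1,0,-e).$$
The same reasoning applies to each $T_j$ with even $j\ge4$, and $[T_1,(T_j)_t]$ does not depend on $j$. So $(T_j)_t$ is high for $t\in N_H$ and equals $T_1$ for $t\in N_M$. In particular, all these $T_j$ have degree $(0,0,1)$ if $N_M\ne\emptyset$. The index of $\{T_1,T_2,t\}$ is $e+1$ on $N_H$ and $e$ on $N_M$. Hence
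\begin{equation}\label{eq:sing}
N_H\ne\emptyset\qquad\text{or}\qquad e_t\ge2\text{ for some }t\in N_M.
\end{equation}

Let $a=(1,\eta)\in A\setminus\{T_1\}$. For $t\in N_H$, the equations $[a,(T_4)_t]=[a,(T_2)_t]=1$ give $\eta=-1$. For $t\in N_M$, we have $1=[a,(T_2)_t]=e+\eta(e-1)$. By~\eqref{eq:sing}, we conclude $a=(1,-1,0)$. If such an $a$ exists, then the equations $[a,b]=1$ and $[a,(T_4)_t]=1$ show that all of $B\cup N_H$ has first coordinate zero, and so again $T_j=(0,0,1)$ for even $j\ge4$.

\medskip\noindent
\emph{Step 3: $P'=\emptyset$.} Take the sets $D_i$ of Remark~\ref{rem:five} with $P_1=\{T_2\}$. If $A\ne\{T_1\}$, then Lemma~\ref{lem:blow} applies with the first coordinate as $\kappa$. Indeed, the projection $(x,y,z)\mapsto(z+x,y+x)$ along $T_2$ sends $C$ to $(1,0)$ and $C'$ to $(*,1)$.

If $A=\{T_1\}$, then $N_M\ne\emptyset$ by (W1). The blocks $D_2$, $D_5\cup D_1$ and $D_3\cup D_4$ have degrees $(0,0,1)$, $(1,0,*)$ and $(*,1,*)$. Up to the order of the coordinates, these are data of Type~1. None of the three blocks vanishes at a point of $\widehat X$: for $D_2$, this would give $T_1,T_2\ne0$ and $g=T_1T_2\neq0$. So $X$ is of Type~1.

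\medskip\noindent
\emph{Step 4: $P'\ne\emptyset$.} For $p=(\alpha,\beta,1)\in P'$, we have
$$p_t=(\zeta+e\alpha,1+e\beta)\text{ for }t\in N_H,\qquad p_t=(1+e\alpha,e\beta)\text{ for }t\in N_M.$$
Suppose that these vectors are high. Then $A=\{T_1\}$ by (W2), and $N_M\ne\emptyset$ by (W1). The second coordinates give $e=\beta=1$ for all $t\in N_M$, and then $N_H=\emptyset$. This contradicts~\eqref{eq:sing}. So by (W2) they are all low, and $B$ contains no $S_j$. For $t\in N_M$, the equations $[p_t,T_3]=1$ and $[p_t,(T_2)_t]=e$ give
\begin{equation}\label{eq:NM}
\alpha=0,\qquad\beta(e-1)=0.
\end{equation}
If $N_H=\emptyset$, then~\eqref{eq:sing} shows $p=(0,0,1)$, and Lemma~\ref{lem:blow} applies as in Step~3.

Let $t\in N_H$. From $[p_t,(T_4)_t]=[p_t,(T_2)_t]=e$ we get $p_t=(1,-1)$ and $\zeta=e-1$. So $e\beta=-2$ and $e\alpha=2-e$, which leaves
$$t=(0,1,-1),\ p=(1,-2,1)\qquad\text{or}\qquad t=(1,1,-2),\ p=(0,-1,1).$$
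As $p$ and $t$ determine each other, the degrees are constant on $P'$ and on $N_H$. Moreover, $[p_t,b]=1$ shows that all of $B$ has degree $(0,1,0)$. In the first case, \eqref{eq:NM} gives $N_M=\emptyset$, and we have Type~11. In the second case, $\zeta\neq0$ gives $A=\{T_1\}$, and~\eqref{eq:NM} gives $e=1$ on $N_M$. This is Type~12.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part I]
We show that the list is complete. By Propositions~\ref{prop:facet}, \ref{prop:II}, \ref{prop:I} and~\ref{prop:III}, we may assume that all vertices are regular. Then $Z$ is a smooth projective toric variety of Picard number three, with our variables as its Cox coordinates. Batyrev's classification~\cite[Thms.~4.3, 5.7 and 6.6]{Ba}, written in terms of degrees, says that such varieties are precisely the following. Either there are three disjoint primitive collections $C_1,C_2,C_3$, with degrees as in Type~1. Or there are five primitive collections $C_i\cup C_{i+1}$, with degrees as in Type~2. The vertices are the triples meeting every primitive collection. The class $u$ given in the theorem is interior to all their cones and hence ample. Finally, (V2) means that $\{T_1,\ldots,T_n\}$ contains a primitive collection. This is the condition on the $S_j$ in Types~1 and~2.
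\end{proof}

\section{Picard number three: existence}\label{sec:ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part II]
In Types~1 and~2, the variables are the Cox coordinates of a smooth projective toric variety, and the $T_i$ comprise a primitive collection. So Proposition~\ref{prop:crit} applies. Type~3 is covered by Construction~\ref{constr:blow}.

In Types~4 to~12, let $\lambda$ be the third coordinate and write $u=(u_0,\eps)$. The variables with $\lambda=0$ are $T_1$ and $(1,-1,0)$, which are low, and those of degree $(*,1,0)$, which are high. The table lists all $p_t$, each labelled by $p$. Here $S$ stands for the members of $P'$, the symbols $T_o$ and $T_e$ for the $T_i$ with odd and even $i\ge3$, and $T$ for the $T_i$ with $i\ge3$ not otherwise mentioned.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|l|l}
Type&$t$&low&high\\\hline
4&$(1,0,-1)$&$T_2,T\colon(1,0)$&\\
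&$(\xi,1,-e)$&&$T_2\colon(2\xi-e,2)$;\ $T\colon(\xi,1)$\\\hline
5&$(1,0,-1)$&$T_2,T\colon(1,0)$&$S\colon(*,1)$\\\hline
6&$(1,1,-1)$&$T_2\colon(1,2)$;\ $T\colon(1,1)$&$S\colon(0,1)$\\
&$(1,1,-2)$&$T\colon(1,1)$&$T_2\colon(0,2)$;\ $S\colon(-1,1)$\\\hline
7&$(1,0,-1)$&$T_2,T\colon(1,*)$&$S\colon(0,1)$\\\hline
8&$(1,0,-1)$&$T_3\colon(1,-1)$;\ $T_2,T\colon(1,0)$&$T_4\colon(1,1)$\\
&$(1,-1,-1)$&$T_2,T_3\colon(1,-2)$;\ $T_4\colon(1,0)$;\ $T\colon(1,-1)$&\\\hline
9&$(1,0,-1)$&$T_o\colon(1,0)$&$T_2,T_e\colon(1,1)$;\ $S\colon(*,1)$\\\hline
10&$(1,0,-1)$&$T_o\colon(1,0)$&$T_2,T_e\colon(1,1)$\\
&$(1,-1,-1)$&$T_2,T_o\colon(1,-1)$;\ $T_e\colon(1,0)$&\\\hline
11&$(0,1,-1)$&$S\colon(1,-1)$&$T_2\colon(-1,2)$;\ $T_e\colon(0,1)$\\\hline
12&$(1,1,-2)$&$S\colon(1,-1)$&$T_2\colon(-1,3)$;\ $T_e\colon(1,1)$\\
&$(1,0,-1)$&$S\colon(1,-1)$;\ $T_e\colon(1,0)$&$T_2\colon(0,1)$
\end{tabular}
\end{center}

In each type, $A$, $B$ and the $p_t$ lie in an open half plane: take $x+\theta y>0$ in Types~4, 5, 6, 9, take $\theta x+y>0$ in Types~7, 8, 10, and $3x+2y>0$ in Types~11, 12. Hence the grading is pointed. None of these vectors is proportional to $u_0$. So $u$ is general, and the proof of Lemma~\ref{lem:vert} applies.

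We check the conditions of Proposition~\ref{prop:crit}. The vertices $\{a,b,p\}$ show that no member of $P\cup N$ lies in all vertices. There is always a low $p_t$, and there is a high $p_t$ or $|B|\ge2$. This gives (V1). In Types~4 to~10, every low vector involves some $T_i$, and in Types~11 and~12 every high vector does. This gives (V2).

Computing the indices by Lemma~\ref{lem:vert}, we find only the following singular vertices. First, there are triples $\{T_1,T_2,S_j\}$ where $S_j$ has second coordinate one. Second, in Type~8, there are the triples $\{T_3,T_4,t\}$ with $t=(1,0,-1)$. So (V3) holds. For the first triples, $T_1,S_j,T_i$ is a $\ZZ$-basis for every $i\ge3$ in Types~4 to~10, and $T_1,T_i,T_{i+1}$ is a $\ZZ$-basis for every odd $i\ge3$ in Types~11 and~12. For the second, $T_4,t,T_i$ is a $\ZZ$-basis for $i=1$ and for $i\ge5$. This gives (V4).
\end{proof}

\section{Proof of Theorem~\ref{thm:full}}

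Let $Y$ be a smooth projective toric variety of dimension at least two, so that $k\ge3$. The smooth toric variety $Z=\PP(\bigoplus\OO_Y(E_i))$ has class group $\Cl(Y)\oplus\ZZ\mu$, where $\mu$ is the tautological class. Its Cox coordinates are $T_{2i-1}$ of degree $[E_i]$ and $T_{2i}$ of degree $\mu-[E_i]$. The hypersurface $\PP(\mathcal E_Y)\subseteq Z$ has the equation $g$ with $n=2k$. By Proposition~\ref{prop:crit}, it is a smooth full intrinsic quadric of Picard number $\rho(Y)+1$.

Conversely, let $X$ be a smooth full intrinsic quadric with $\rho\ge2$, and choose a positive facet. It is not of kind (I), because bases are non-empty, and not of kind (II), because $m=0$. So it is of kind (III), and $n=2k\ge6$. As $\lambda$ is non-negative on all variables, the vertices are the unions of a base and one $T_{2i}$. The bases are $\ZZ$-bases of $K_0$, and by (V1) no $T_{2i-1}$ lies in all of them. Hence the $K_0$-graded ring $\KK[T_1,T_3,\ldots,T_{n-1}]$ and the class $u_0$ define a smooth projective toric variety $Y$ having this ring as its Cox ring. From $k\ge3$ we infer $\dim(Y)\ge2$. Since $\lambda(\mu)=1$, we have $K=K_0\oplus\ZZ\mu$. Thus the degrees and the vertices are those of $\PP(\bigoplus\OO_Y(E_i))$, and $X=\PP(\mathcal E_Y)$.

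It remains to show that $X$ determines $Y$. Let $X\cong\PP(\mathcal E_Y)\cong\PP(\mathcal E_{Y'})$. Then $\rho(Y)=\rho(Y')$, and $k$ is the same for both, because $2k-1=\dim(X)+\rho(X)$. If the two projections contract the same extremal ray, then $Y\cong Y'$. Otherwise, a fiber $\PP_{k-2}$ of $X\to Y'$ maps finitely to $Y$. As $\dim(Y)=k-\rho(Y)$, this gives $\rho(Y)\le2$. For $\rho(Y)=2$, the map $\PP_{k-2}\to Y$ would be surjective, which is impossible by comparing Picard numbers. So $\rho(Y)=\rho(Y')=1$ and $Y\cong\PP_{k-1}\cong Y'$.\qed

\section{Proof of Theorem~\ref{thm:pos}}

Let $I$ be a minimal relevant set, and let $X_I\subseteq X$ be the affine open set where no variable of $I$ vanishes. These sets cover $X$. By minimality, the points with support $I$ form a closed subset of $X$. It lies in $X_I$ and is therefore finite. Its dimension is $|I|-\rho$ if $I$ contains no term, and $|I|-\rho-1$ otherwise. As $I$ generates $K$, this leaves two possibilities, up to renumbering.
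\begin{enumerate}
\item[(a)] $I$ is a $\ZZ$-basis of $K$ and contains no term.
\item[(b)] $|I|=\rho+1$, and $I$ contains precisely two terms, $T_1T_2$ and $M$. Then $I\setminus\{T_1\}$ and $I\setminus\{T_2\}$ are $\ZZ$-bases of $K$, and their cones cover $\cone(I)$.
\end{enumerate}
In both cases, every element of $K\cap\cone(I)$ is the degree of a monomial in the variables of $I$. By~\eqref{eq:nef}, every nef class is therefore base point free.

Now let $w\in K$ be ample. It defines a finite morphism $\varphi$ and is interior to $\cone(I)$. Choose a monomial $f$ of degree $w$ in the variables of $I$, and let $\mathcal A$ be the algebra generated by the quotients $h/f$ with $h\in R_w$. To show that $\varphi$ is a closed embedding, it suffices to find, for each $I$, some $\zeta\in\mathcal A$ with
$$X_I=\{f\ne0,\ \zeta\ne0\},\qquad\OO(X_I)=\mathcal A[\zeta^{-1}].$$
Call a variable $x\notin I$ \emph{good} if $w-x\in\cone(I)$. By convexity, this holds as soon as some monomial of degree $w$ in $I\cup\{x\}$ involves $x$. If $I\cup\{x\}$ contains no more terms than $I$, then $x$ is good. Indeed, varying the coordinate $x$ of a point with support $I$ gives a curve in $X$, and $\varphi$ is not constant on it.

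\medskip\noindent
\emph{Case (a).} The monomial $f$ involves all variables of $I$. Setting them equal to one identifies $X_I=\{f\ne0\}$ with the hypersurface $g=0$ in the remaining coordinates, and the good variables belong to $\mathcal A$. By (V2), we may assume $T_1\in I$.

Suppose that also $T_3\in I$. The curve $T_2=z$, $T_4=-z$, with all other coordinates outside $I$ zero, yields $i,j\ge0$ with $l:=i+j>0$ and $w-iT_2-jT_4\in\cone(I)$. By convexity,
$$w-\mu+\tfrac il\,T_1+\tfrac jl\,T_3\ \in\ \cone(I).$$
If $i$ or $j$ is zero, this says that $T_4$ or $T_2$ is good. Otherwise, rounding down the coordinates with respect to $I$ gives $w-\mu\in\cone(I)$, and both are good. Thus, after renumbering, all partners of variables of $I$ are good, except possibly $T_2$. For odd $n$, the curve $T_2=-z^2$, $T_n=z$ similarly gives $w-T_n+\frac il T_1\in\cone(I)$ with $l=2i+j>0$. Rounding down shows that $T_n$ is good. As $g$ expresses $T_2$ by the other coordinates, we obtain $\OO(X_I)=\mathcal A$ and can take $\zeta=1$.

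\medskip\noindent
\emph{Case (b).} We may assume that $f$ does not involve $T_1$. As $w$ is interior to $\cone(I)$, it involves all variables of $I\setminus\{T_1,T_2\}$. Put $\zeta:=T_1T_2/M$; then $X_I=\{f\ne0,\ \zeta\ne0\}$. On $X_I$, set the variables of $I\setminus\{T_1\}$ equal to one. Then $T_1$ becomes $\zeta$, and $\OO(X_I)$ is generated by $\zeta^{\pm1}$ and the $x\notin I$. For good $x$, the algebra $\mathcal A$ contains $x\zeta^j$ for some $j$. So we have to show that all $x\notin I$ are good and that $\zeta\in\mathcal A$.

If $M$ divides $f$, then $fM'/M$ is a monomial of degree $w$ for every term $M'$, and both claims follow. Otherwise, $M=T_n^2$ and $T_n$ has exponent one in $f$. Then $f$ is the only monomial of degree $w$ in $I$. For any $x\notin I$, the points of $X_I$ with support in $I\cup\{x\}$ form a curve, so $x$ is good. Let $\nu$ be the $T_n$-coordinate with respect to the basis $I\setminus\{T_1\}$. It is non-negative on $\cone(I)$, and $\nu(w)=1$, $\nu(T_1)=\nu(\mu)=2$. Hence $\nu(T_i)\le1$ for $3\le i<n$, and equality holds because partners add up to $\mu$. So $T_i\notin I$, and a monomial of degree $w-T_i$ in $I$ does not involve $T_1$. Thus $\mathcal A$ contains $T_3,\ldots,T_{n-1}$, and with them $\zeta=-1-T_3T_4-\ldots-T_{n-2}T_{n-1}$.

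\medskip
So $w$ is very ample. Finally, for ample $D$ and a canonical divisor $C_X$, the divisor $C_X+sD$ is nef for $s\ge\dim(X)+1$ by~\cite[Thm.~1]{Fu}, and hence ample for $s\ge\dim(X)+2$. It is therefore base point free in the first range and very ample in the second, as Fujita's conjectures predict.\qed

\end{document}
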